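\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathscr M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[Boltzmann kernels from one source and one counter]{Tomography of Boltzmann kernels from one small source and one particle counter}
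\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inverse kinetic problems, Boltzmann equation, collision kernels, partial data, collision histories, H\"older stability}
\subjclass[2020]{35R30, 35Q20, 82C40}

\begin{document}

\begin{abstract}
We consider the Boltzmann equation for a single gas or a reacting mixture in a bounded connected domain, not necessarily convex. Particles are injected through an arbitrarily small boundary patch, with velocities in an arbitrarily small open set, during an arbitrarily short time. Each injection yields one number, the change in the total count of a fixed detector. We prove that these numbers determine the domain and all elastic and reactive collision kernels, as functions of time, position, both incoming velocities, and the scattering direction. The kernels are continuous, positive for scattering at right angles, and satisfy a cutoff bound that allows hard spheres. The domain may already contain an unknown flow of any size. For a single gas with a non-Maxwellian power law, this flow is determined as well. For an initially empty domain we prove H\"older stability. The proof uses linearizations of all orders and a rigidity theorem for collision histories.
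\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the recovery of the collision law of a dilute gas when almost all of the boundary is inaccessible. The known reconstructions of a kernel that depends on position send beams through each point from many directions and observe the effect of one collision. Suppose instead that we have one small nozzle, which emits particles of nearly one velocity, and one counter. Most points of the domain are then never crossed by a beam, and most relative velocities never occur between two injected particles. We show that repeated collisions make up for all of the missing access.

\para{The model} Let $d\ge2$ and $T>0$, and let $\Omega\subset\R^d$ be a bounded connected $C^1$ domain with outward normal $n$. Points of $\D=(0,T)\times\Omega$ are written $p=(t,x)$. Let $I$ be a finite set of species with known, pairwise distinct masses $m_i$ and known internal energies $E_i$. When $I$ has one element we obtain the classical Boltzmann equation. A \emph{state} is a pair $\xi=(i,v)\in\Xi=I\times\R^d$, and $d\xi$ includes the sum over $i$. The energy of a state is $\E(\xi)=\frac12m_i|v|^2+E_i$. After adding a common constant we may assume $E_i\ge1$.

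We fix a list of channels $i+j\to k+l$, with $m_i+m_j=m_k+m_l$, which contains every elastic channel $i+j\to i+j$. Both pairs are unordered, and $l$ is determined by $i,j,k$. For $\xi=(i,v)$ and $\xi_*=(j,v_*)$, put $g=v-v_*$, $M=m_i+m_j$, and $V=(m_iv+m_jv_*)/M$. By conservation of momentum and energy, a product of species $k$ has the state
\begin{equation}\label{eq:product}
\xi'=(k,V+r_k\sigma),\qquad r_k^2=\frac{m_l}{m_kM}\Big(\frac{m_im_j}{M}|g|^2-2(E_k+E_l-E_i-E_j)\Big),
\end{equation}
where $\sigma\in\Sph$. We call $k$ \emph{open} if the channel is on the list and the expression for $r_k^2$ is positive.

The unknown kernel $B_k(p,\xi,\xi_*,\sigma)\ge0$ is the rate at which $\xi'$ is produced. It vanishes unless $k$ is open. It is symmetric in $(\xi,\xi_*)$, and $B_k(\cdot,\sigma)=B_l(\cdot,-\sigma)$ because the two products leave in opposite directions. Set $\nu=\frac12\sum_k\int B_k\,d\sigma$ and
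\[
\mathcal C\varphi(p,\xi,\xi_*)=\sum_k\int_{\Sph}B_k\,\varphi(p,\xi')\,d\sigma-\nu\,\big[\varphi(p,\xi)+\varphi(p,\xi_*)\big].
\]
The Boltzmann equation is
\begin{equation}\label{eq:boltzmann}
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad \int Q(F,F)\varphi\,d\xi=\frac12\iint F(\xi)F(\xi_*)\,\mathcal C\varphi\,d\xi\,d\xi_*.
\end{equation}
For one species, $B_1(\sigma)$ is the sum of the usual kernel at $\sigma$ and at $-\sigma$, which is all that enters the equation. We make two assumptions.
\begin{enumerate}[label=(B\arabic*)]
\item Each $B_k$ is continuous on $\{g\ne0\}$, and $B_k\le C_0(|g|^{-\kappa}+|g|)$ for some $0\le\kappa<d$.
\item $B_k>0$ whenever $g\neq0$, $k$ is open, and $\sigma\perp g$.
\end{enumerate}
They imply that $\nu$ is continuous and positive on $\{g\neq0\}$. They hold for hard spheres in dimensions two and three, and for the laws $|g|^\gamma b_0(\sigma\cdot g/|g|)$ with $-d<\gamma\le1$, $b_0\ge0$ continuous, and $b_0(0)>0$. We assume neither Galilean invariance nor microscopic reversibility.

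The domain contains an unknown background flow $F^0\ge0$, possibly zero. It is a solution of \eqref{eq:boltzmann} that is continuous from $\D$ to $L^1(\Xi)$ and satisfies $F^0\le Ce^{-2\beta\E}$ for some $C,\beta>0$. Its collision frequency
\[
\mu(p,\xi)=\int\nu(p,\xi,\xi_*)F^0(p,\xi_*)\,d\xi_*
\]
is continuous. When $F^0\not\equiv0$ we also assume the following.
\begin{enumerate}[label=(B\arabic*),start=3]
\item $\nu(p,(i,sv),\xi_*)-\nu(p,(i,-sv),\xi_*)=o(s)$ as $s\to\infty$, for fixed $p$, $i$, $v\neq0$, and $\xi_*$.
\end{enumerate}
This holds for hard spheres and whenever $\nu$ grows sublinearly.

\para{The incoming data and the detector} Let $\Gamma_\pm=\{(x,\xi)\in\p\Omega\times\Xi:\pm n(x)\cdot v>0\}$. The \emph{source window} is
\[
\Sigma=(0,T)\times\Gamma\times I_0\times\mathcal V .
\]
Here $\Gamma\subset\p\Omega$ and $\mathcal V\subset\R^d$ are nonempty bounded open sets with $n\cdot v<0$ on $\Gamma\times\mathcal V$. The set $I_0$ of injected species is such that every species can be obtained from it by successive channels. For the reaction $1+2\rightleftarrows3+4$ one can take $I_0=\{1,2\}$.

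We add a small function $G\in C_c(\Sigma)$ to the incoming data of $F^0$ and keep its initial data. The new solution is $F^0+f$, where
\begin{equation}\label{eq:perturbation}
\p_tf+v\cdot\nabla_xf=2Q(F^0,f)+Q(f,f),\qquad f|_{t=0}=0,\qquad f|_{(0,T)\times\Gamma_-}=G,
\end{equation}
and $Q$ is extended to a symmetric bilinear operator. The \emph{detector} is one bounded continuous function $\psi\ge0$ on $\Gamma_+$, not identically zero. We record the single number
\begin{equation}\label{eq:measurement}
\M(G)=\int_0^T\int_{\Gamma_+}\psi\,f\,(n\cdot v)\,dS_x\,d\xi\,dt .
\end{equation}
If $\psi$ depends only on $x$, the detector counts the particles leaving through a patch, whatever their time, velocity, or species. We call a quadruple $(\Omega,B,F^0,\psi)$ with the properties above a \emph{medium}.

\begin{question}[Recovery from minimal access]
Does the real-valued function $\M$ determine the kernel, including at points that cannot be seen from the source or the detector?
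\end{question}

\para{Main results} The answer is yes, and the domain need not be known.

\begin{theorem}[Global recovery]\label{thm:main}
Let $(\Omega,B,F^0,\psi)$ and $(\wt\Omega,\wt B,\wt F^0,\wt\psi)$ be two media with the same species and channels, and let $\Sigma$ be a source window for both. Suppose that, for some $\eps>0$,
\begin{equation}\label{eq:equal-data}
\M(G)=\wt\M(G)\qquad\text{for all }G\in C_c(\Sigma)\text{ with }0\le G\le\eps .
\end{equation}
Then $\Omega=\wt\Omega$, $\mu=\wt\mu$, and
\[
B_k(t,x,\xi,\xi_*,\sigma)=\wt B_k(t,x,\xi,\xi_*,\sigma)
\]
for all $k\in I$, $(t,x)\in(0,T)\times\Omega$, $v\ne v_*$, and $\sigma\in\Sph$.
\end{theorem}

The time $T$ and the sets $\Gamma$, $\mathcal V$, and $\operatorname{supp}\psi$ may all be arbitrarily small. The detector may be far from the source, and neither its position nor its response has to be known.

\begin{corollary}[Recovery of the flow]\label{cor:flow}
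In Theorem~\ref{thm:main}, suppose that there is one species and that $\nu=c(t,x)|g|^\gamma$ with $-d<\gamma\le1$ and $\gamma\ne0$. Then $F^0=\wt F^0$ almost everywhere in $\D\times\R^d$.
\end{corollary}

For the stability estimate, let $\mathfrak B$ be a family of kernels satisfying (B1) with the same constants. Assume that, for some $\vartheta\in(0,1]$, it is bounded in $C^{0,\vartheta}$ on every compact subset of $\{p\in\D,\ g\ne0\}$. Assume also that its pointwise infimum $\underline B$ satisfies (B2).

\begin{theorem}[H\"older stability]\label{thm:stability}
Fix $\Omega$, $\psi$, and a sufficiently small $\eps>0$, and let $F^0=0$. Let $\mathcal K$ be a compact set of configurations $(p,\xi,\xi_*,\sigma)$ with $p\in\D$ and $g\neq0$, on which $k$ is open. There are $C,\theta>0$ such that, for all $B,\wt B\in\mathfrak B$,
\[
\sup_{\mathcal K}|B_k-\wt B_k|\le C\delta^\theta,\qquad \delta=\sup_{G\in C_c(\Sigma),\ 0\le G\le\eps}|\M(G)-\wt\M(G)| .
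\]
\end{theorem}

\para{Outline of the proof} The term of order $N$ in $\M$ is a signed measure on $N$-tuples of incoming worldlines. It is the image of a weight on collision trees, which we call histories, and this weight is a product of values of the kernels. In general a continuum of histories has the same incoming lines, so the weights cannot be read from the measure.

The loss term resolves this. The products of one collision sweep out a cone in spacetime, and a third worldline meets at most two generators of the cone. Suppose that every product goes on to survive a loss collision with such a third line. Then every line of the history is determined, up to finitely many choices, by the lines before it. We call these histories admissible. Theorem~\ref{thm:rigidity} shows that, outside a null set, an admissible history shares its incoming lines with no other history. The data therefore give its weight.

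Next we show that admissible histories can bring a particle of any state to any point of $\D$, and can link that point to the detector. Comparing histories that differ by one collision determines the kernel up to a factor $\alpha(t,x)$, which is then shown to be $1$. Stability follows from the \L ojasiewicz inequality, because the map from a history to its incoming lines is semialgebraic.

\para{Earlier literature} The closest work is that of Lin and Liu \cite{LinLiu}. They recover the forward kernel $K(x,g,\omega)$ of the reaction $1+2\rightleftarrows3+4$ in a strictly convex domain, for bounded collision rates and known elastic kernels. They use beams from all directions with speeds tending to infinity, and measure the product flux in time, position, and velocity. They leave open the treatment of hard potentials and an estimate for the full kernel in terms of the boundary data. Our event formulation of $Q$ follows theirs.

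Lai, Uhlmann, and Yang \cite{LUY} treat the stationary equation for a kernel independent of position, and prove uniqueness under a monotonicity condition or for kernels independent of the angle. Li and Ouyang \cite{LiOuyang} recover kernels of the form $|g|^\gamma q_0(\theta)$ from the albedo operator near a known Maxwellian. Lai and Yan \cite{LaiYan} recover a factor $\Phi(t,x,|v|)$ of a product kernel with logarithmic stability, using initial and final data as well. The BGK model is studied in \cite{LaiZhou}. All of these results are stated for data on the whole boundary. Balehowsky, Kujanp\"a\"a, Lassas, and Liimatainen \cite{BKLL} use local data and the collision of two beams to recover a Lorentzian metric, but not the kernel. We know of no earlier recovery of a Boltzmann kernel depending on position from partial boundary data.

Separating collision orders by their singular supports goes back to Choulli and Stefanov \cite{CS} in linear transport; see \cite{Chung} for local data in that setting. Higher order linearization was introduced in \cite{KLU}. For semilinear elliptic equations it gives partial data results \cite{KU,LLLS}, including the recovery of an unknown boundary \cite{LLLS}. That one scalar output can suffice was observed for wave equations in \cite{LLPT} and for elliptic equations in \cite{SaloTzou}. The \L ojasiewicz inequality is used for finite-dimensional inverse problems in \cite{Carstea}.

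We also borrow three classical tools from kinetic theory. These are the expansion in collision trees \cite{Wild,Lanford}, Gaussian weights that decrease in time \cite{Ukai}, and the spreading of velocities by a factor $\sqrt2$ used in lower bounds for solutions \cite{Carleman,PW}.

\para{Organization of the paper} Section~\ref{sec:forward} solves the forward problem and describes the response of the detector to one collision. Section~\ref{sec:histories} expands the data in collision histories and proves the rigidity theorem. Section~\ref{sec:cascades} constructs the histories needed for the inverse problem. Section~\ref{sec:recovery} proves the main results and discusses their scope.

\section{The forward problem and the detector}\label{sec:forward}

\subsection{Estimates for the collision operator}

Let $\Phi(p,\xi,\xi_*)$ be symmetric in the two states. For $\xi'=(k,v')$, put
\begin{equation}\label{eq:strong}
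Q[\Phi](\xi')=\frac12\sum_{i,j}\int_{\R^d}\int_{\Sph}B_k\,\Phi(\xi,\xi_*)\,d\sigma\,dg-\int\nu(\xi',\xi_*)\Phi(\xi',\xi_*)\,d\xi_*,
\end{equation}
where in the first integral
\begin{equation}\label{eq:parents}
\xi=\Big(i,\,v'-r_k\sigma+\frac{m_j}Mg\Big),\qquad \xi_*=\Big(j,\,v'-r_k\sigma-\frac{m_i}Mg\Big).
\end{equation}
For fixed $\sigma$, the map $(v',g)\mapsto(v,v_*)$ has Jacobian one. Hence $\int Q[\Phi]\varphi=\frac12\iint\Phi\,\mathcal C\varphi$, and $Q(F_1,F_2)=\frac12Q[F_1\otimes F_2+F_2\otimes F_1]$. We write $|Q|$ for \eqref{eq:strong} with a plus sign. Set $b(t)=\beta(2-t/T)$, with $\beta=1$ if $F^0=0$.

\begin{lemma}[Gaussian bound]\label{lem:gaussian}
If $0\le\Phi\le e^{-b(t)(\E(\xi)+\E(\xi_*))}$, then $|Q|[\Phi]\le C\E^{1/2}e^{-b(t)\E}$.
\end{lemma}

\begin{proof}
The loss term is bounded directly by (B1). In the gain term, let $g'=Mr_k\sigma/m_l$ be the relative velocity of the products. Since
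\[
\E(\xi)+\E(\xi_*)=\E(\xi')+\E(l,v'-g'),
\]
we can take out the factor $e^{-b(t)\E(\xi')}$. The remaining integral over $|g|\le1$ is bounded because $\kappa<d$.

By \eqref{eq:product}, $|g'|^2=c_1|g|^2+c_2$ with $c_1>0$. Writing $g=|g|\omega$, we obtain $dg\,d\sigma=c_1^{-1}(|g|/|g'|)^{d-2}dg'\,d\omega$. The integral over $|g|>1$ is therefore at most
\[
C\int_{\R^d}(1+|g'|)^{d-1}|g'|^{2-d}e^{-\beta m_l|v'-g'|^2/2}\,dg'\le C(1+|v'|).\qedhere
\]
\end{proof}

\subsection{Well-posedness}

Write $2Q(F^0,f)=-\mu f+\mathcal Sf$. Let $\G$ be the Duhamel operator of $\p_t+v\cdot\nabla_x+\mu$ with zero initial and incoming data. Let $U_G$ be the solution of the homogeneous equation with zero initial data and incoming value $G$. Both are defined at every point by following the backward ray until it first leaves $\D$, and the same formulas give the outgoing values. The mild form of \eqref{eq:perturbation} is
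\begin{equation}\label{eq:mild}
f=U_G+\G\mathcal Sf+\G Q(f,f).
\end{equation}
We use Borel functions with the norm $\|f\|=\sup|f|e^{b(t)\E-\lambda t}$, where $\lambda$ is chosen below.

\begin{proposition}[Well-posedness]\label{prop:forward}
For every Borel function $G$ on $\Sigma$ with $\sup|G|$ small, \eqref{eq:mild} has a unique small solution. It is the sum of the series obtained by iterating \eqref{eq:mild}. The series and its outgoing values still converge in norm when every integrand is replaced by its absolute value.
\end{proposition}

\begin{proof}
Since $\lambda+\beta\E/T\ge2(\lambda\beta\E/T)^{1/2}$, we have
\[
\int_0^t\E^{1/2}e^{\lambda s-b(s)\E}\,ds\le C\lambda^{-1/2}e^{\lambda t-b(t)\E}.
\]
Together with Lemma~\ref{lem:gaussian} and the bound on $F^0$, this shows that $\|\G\mathcal Sf\|\le\frac12\|f\|$ for large $\lambda$. For this $\lambda$ we also have $\|\G Q(f_1,f_2)\|\le C\|f_1\|\|f_2\|$. Both estimates hold with absolute values inside the integrals. As $\mathcal V$ is bounded, $\|U_G\|\le C\sup|G|$. The contraction principle, applied to \eqref{eq:mild} and to its version with absolute values, proves the proposition.
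\end{proof}

\subsection{The response to one collision}

For a source $S$ with $|S|\le C\E^{1/2}e^{-b(t)\E}$, let $\Lambda(S)$ be the reading \eqref{eq:measurement} of the solution of the linear equation $u=\G S+\G\mathcal Su$. Then
\begin{equation}\label{eq:M-Lambda}
\M(G)=\M_1(G)+\Lambda(Q(f,f)),
\end{equation}
where $\M_1$ is linear. Let $\phi(p,\xi)$ be the value of $\psi$ where the forward ray from $(p,\xi)$ first leaves $\Omega$, provided it leaves transversally before time $T$. Set $\phi=0$ otherwise. Changing variables along the rays shows that the reading of the free transport solution with source $S$ is $\int\phi S$.

\begin{lemma}[Detector weight]\label{lem:H}
There is a symmetric function $H(p,\xi,\xi_*)$ such that $He^{-b(t)(\E(\xi)+\E(\xi_*))}$ is integrable and
\[
\Lambda(Q[\Phi])=\frac12\int H\Phi\,dp\,d\xi\,d\xi_*
\]
whenever $|\Phi|\le Ce^{-b(t)(\E(\xi)+\E(\xi_*))}$. If $F^0=0$, then $H=\mathcal C\phi$. For every $t'<T$:
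\begin{enumerate}[(i)]
\item there is a nonempty open subset of $\{t>t',\ g\neq0\}$ on which $\phi(p,\xi)=\phi(p,\xi_*)=0$ and $\mathcal C\phi\ge c>0$;
\item $H\ne0$ on a subset of $\{t>t'\}$ of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
The functional $\Phi\mapsto\Lambda(Q[\Phi])$ is an absolutely convergent series of integrals, so it is continuous under dominated convergence. By Fubini's theorem it vanishes when $\Phi=0$ almost everywhere. The Radon--Nikodym theorem gives $H$. If $F^0=0$, then $\Lambda(S)=\int\phi S$, and so $H=\mathcal C\phi$.

(i) Choose $(x_0,k,v')\in\Gamma_+$ where $\psi>0$. Put $n_0=n(x_0)$ and $r=2v'\cdot n_0$, and take a unit vector $e\perp n_0$. Two particles of species $k$ with velocities $v'-rn_0\pm re$ produce $(k,v')$ elastically, with $\sigma=n_0\perp g$. Both incoming velocities point strictly into $\Omega$ at $x_0$.

Let $p=(T-2s,x_0-sv')$ with $s>0$ small. The rays from $p$ with the two incoming velocities stay in $\Omega$ up to time $T$. The ray with velocity $v'$ leaves transversally at $x_0$ at time $T-s$. These properties persist under small perturbations. Since $\phi\ge0$, (i) follows from (B1) and (B2).

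(ii) Suppose that $H=0$ almost everywhere for $t>t'$. Let $S$ be supported in $t>t'$, and let $u_0$ be the free transport solution with source $S$. Then $u-u_0$ solves the linear equation with source $2Q(F^0,u_0)$, which is also supported in $t>t'$. Thus
\[
\Lambda(S)=\int\phi S+\Lambda\big(Q[F^0\otimes u_0+u_0\otimes F^0]\big)=\int\phi S.
\]
Taking $S=Q[\Phi]$ gives $H=\mathcal C\phi$ almost everywhere for $t>t'$, which contradicts (i).
\end{proof}

\section{Collision histories and their rigidity}\label{sec:histories}

\subsection{Expansion of the measurements}

A \emph{line} is a complete worldline $\{(t,y+tv):t\in\R\}$ together with a species label. A point and a state determine a line. Two lines \emph{meet} if they have exactly one common point, and are \emph{skew} if they lie in no common two-dimensional plane. If $a$ and $b$ meet at $p$, a \emph{product} of $(a,b)$ is a line through $p$ with the state \eqref{eq:product}, for some open $k$ and some $\sigma$.

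After shrinking $\Gamma$ and $\mathcal V$, which only discards data, each line passes through $\Sigma$ at most once. We then regard $\Sigma$ as an open set of lines.

\begin{definition}[Histories]\label{def:history}
A \emph{history} is built by finitely many moves at decreasing times $t_1>t_2>\cdots$. The first move chooses a point $p_1$ at time $t_1$ and an unordered pair of states. It creates the two corresponding lines through $p_1$. A line is active when it is created.

Move $q\ge2$ chooses an active line $u$, with state $\xi'$, and its point $p_q$ at time $t_q$. It then does one of the following.
\begin{itemize}
\item[\textup{(L)}] Choose $\xi_*$ and create the line through $p_q$ with this state. The line $u$ stays active.
\item[\textup{(G)}] Choose $(i,j,g,\sigma)$ such that the species of $u$ is open. Create the unordered pair of lines through $p_q$ with the states \eqref{eq:parents}, and deactivate $u$.
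\item[\textup{(S)}] Choose parameters as in \textup{(L)}, or as in \textup{(G)} with the pair ordered. Create only the line with state $\xi_*$, and deactivate $u$.
\end{itemize}
The lines that are active at the end are the \emph{leaves}.
\end{definition}

Read forward in time, a history $h$ is a tree. We call its vertices the top vertex and the loss, gain, and scattering vertices. At $p_q$ the line $u$ is \emph{outgoing} and the created lines are \emph{incoming}. At a loss vertex $u$ is incoming too, and we say that it \emph{survives}. Two incoming lines at a vertex are said to \emph{collide}.

A line is \emph{alive} from the vertex that deactivates it, or from $t=-\infty$ if it is a leaf, until the vertex that creates it. The vertices cut this part of the line into \emph{edges}. We write $\pi(h)$ for the unordered tuple of leaves, and $\mathcal H_N$ for the histories with $N$ leaves. The measure $dh$ is Lebesgue measure in the continuous parameters times counting measure in the discrete ones, with each unordered pair counted once. None of this depends on the medium.

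The \emph{weight} $W(h)$ is zero unless two conditions hold. The edges between vertices must lie in $\D$. Each leaf, followed backward from its earliest vertex, must stay in $\D$ until it reaches $\Sigma$. In that case $W(h)$ is the product of
\begin{itemize}
\item $H$ at the top vertex, $-\nu$ at each loss vertex, and $B_k$ at each gain vertex;
\item $-\nu F^0(p_q,\xi')$ or $B_kF^0(p_q,\xi)$ at each scattering vertex, according to its kind;
\item $\exp(-\int\mu\,dt)$ along each edge, with the leaves cut off at $\Sigma$.
\end{itemize}
Moves (L), (G), and (S) correspond to the loss part of $Q(f,f)$, its gain part, and $\mathcal Sf$. Insert the series of Proposition~\ref{prop:forward} into \eqref{eq:M-Lambda}, apply Lemma~\ref{lem:H}, and order the integration times. This gives
\begin{equation}\label{eq:expansion}
\M(G)=\M_1(G)+\sum_{N\ge2}\int_{\mathcal H_N}W(h)\prod_{\ell\in\pi(h)}G(\ell)\,dh,\qquad \int_{\mathcal H_N}|W|\,dh\le C^N .
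\end{equation}
The bound comes from absolute convergence when $G$ is a small constant on $\Sigma$.

\subsection{Generic histories}

We use three elementary facts. If $p$ is not on the line $c$, the velocities of the lines through $p$ that are coplanar with $c$ form an affine line in $\R^d$. An affine line meets a sphere in at most two points. If $p$ is on neither of two skew lines, at most one velocity gives a line through $p$ that meets both.

For a finite set $\sA$ of lines, let $\cl\sA$ be the set obtained by repeating the following operation:
\begin{quote}
if $a,b,c$ are in the set, $a$ and $b$ meet at $p$, and $p\notin c$, add every product of $(a,b)$ that meets $c$.
\end{quote}
By the first two facts, each round adds finitely many lines. They depend semialgebraically on $\sA$. In particular, $\cl\sA$ is countable.

\begin{definition}[Generic histories]\label{def:generic}
Let $\sA_q$ be the set of lines created by the first $q-1$ moves. A history is \emph{generic} if its first two lines have different velocities and each move $q\ge2$ has the following properties.
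\begin{enumerate}[(a)]
\item Every line of $\cl{\sA_q}$ through $p_q$ has the velocity of $u$. The velocities of the created lines differ from each other and from that of $u$.
\item Every created line is skew to every line of $\cl{\sA_q}$ that misses $p_q$.
\item Suppose that the move is \textup{(L)} or \textup{(G)}, with incoming lines $a,b$. Let $\ell$ be a product of $(a,b)$ whose velocity differs from those of $a$ and $b$. If $\ell$ meets two mutually skew lines of $\cl{\sA_q}$ that miss $p_q$, then the move is \textup{(G)} and $u=\ell$.
\end{enumerate}
\end{definition}

\begin{lemma}[Genericity]\label{lem:generic}
Almost every history is generic. In a generic history, two different lines have at most one common point, and this point is a vertex at which each of them is incoming or outgoing.
\end{lemma}

\begin{proof}
The exceptional set is a countable union of semialgebraic sets, so we may use Fubini's theorem. Fix the first $q-1$ moves and the line $u$, with state $(k,v')$. The first part of (a) excludes countably many times $t_q$. Fix any other time.

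For almost every choice of the remaining parameters, the velocity of a created line avoids any given affine line. This is clear for the parameters of (L). For those of (G), the velocities \eqref{eq:parents} run over spheres when $|g|$ and $\sigma$ are fixed. This proves (b) and the rest of (a).

In (c), the third fact above leaves countably many possible states $(k'',v'')$ for $\ell$. Each is a product only if
\begin{equation}\label{eq:on-sphere}
|v''-V|^2=r_{k''}^2 .
\end{equation}
For a move (L), the line $u$ is incoming, so $v''\neq v'$. We have $V=v'-cg$ with $c>0$ and $g=v'-v_*$. Then \eqref{eq:on-sphere} is a polynomial equation in $g$ with nonzero linear part, and it holds on a null set.

For a move (G), we have $V=v'-r_k\sigma$ with $r_k>0$. If $v''\ne v'$, then for each $g$ equation \eqref{eq:on-sphere} confines $\sigma$ to a hyperplane. If $v''=v'$ and $k''\neq k$, it reads $r_k^2=r_{k''}^2$. By \eqref{eq:product} these are affine functions of $|g|^2$, with slopes proportional to $(M-m_k)/m_k$ and $(M-m_{k''})/m_{k''}$. The slopes differ, so equality holds for at most one value of $|g|$. Outside a null set, only $\ell=u$ remains.

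We prove the last assertion by induction on the moves. By (a), the lines created at move $q$ meet each other and $u$ only at $p_q$. Any other line of $\sA_q$ differs from $u$ as a set, by induction. It therefore misses $p_q$ by (a), and is skew to the new lines by (b).
\end{proof}

In particular, a vertex of a generic history lies only on its own incoming and outgoing lines.

\subsection{Rigidity of admissible histories}

\begin{definition}[Admissible histories]
A history is \emph{admissible} if it has no scattering vertex, and the edge leaving each gain vertex ends at a loss vertex at which its line survives.
\end{definition}

In an admissible history, the future collision partners of a line can be constructed from the other lines.

\begin{lemma}[Future partners]\label{lem:partners}
Let $h$ be generic and admissible. Let $t<t_1$ not be the time of a vertex, and let $\sL$ be the set of lines alive at $t$. If $\ell\in\sL$, then every line with which $\ell$ collides after time $t$ belongs to $\cl{\sL\setminus\{\ell\}}$.
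\end{lemma}

\begin{proof}
We consider only edges that end after time $t$. For such an edge $e$, let $\ell_e$ be its line and let $\bar e$ be the other edge ending at the same vertex. Let $\sL_e\subset\sL$ be the set of lines of the edges that cross time $t$ in the subtree ending with $e$.

Call $e$ \emph{new} if it starts at a gain vertex later than $t$. By admissibility, a new edge ends as the survivor at a loss vertex. So neither its partner nor an edge entering a gain vertex or the top vertex is new.

\emph{Claim 1. If $e$ is not new, then $\ell_e\in\cl{\sL_e}$.} We use induction on the size of the subtree. The claim is trivial if $e$ crosses time $t$. Otherwise $e$ starts at a loss vertex and continues an edge $e'$ on the same line. If $e'$ is not new, we apply the induction hypothesis to $e'$.

If $e'$ is new, we apply it to $\bar e'$ and to the two edges entering the gain vertex at which $e'$ starts. Their lines $c$, $a$, $b$ belong to $\cl{\sL_e}$. The line $\ell_e$ is a product of $(a,b)$ that meets $c$, and $c$ misses the gain vertex by Lemma~\ref{lem:generic}. Hence $\ell_e\in\cl{\sL_e}$.

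\emph{Claim 2. For every $e$, we have $\ell_{\bar e}\in\cl{\sL\setminus\sL_e}$.} We use induction on the number of vertices between $e$ and the top. Note that $\sL_{\bar e}\subset\sL\setminus\sL_e$. If $\bar e$ is not new, Claim 1 applies. This includes the two edges at the top vertex.

If $\bar e$ is new, its line survives into an edge $e''$ closer to the top, with $\sL_{e''}\supset\sL_e$. By induction, the line $c$ of $\bar e''$ belongs to $\cl{\sL\setminus\sL_e}$. By Claim 1, so do the two lines entering the gain vertex at which $\bar e$ starts. The line $\ell_{\bar e}$ is a product of these two lines and meets $c$, which misses the gain vertex. This proves Claim 2.

Finally, if $e$ lies on $\ell\in\sL$, then $\ell\in\sL_e$. The lemma follows from Claim 2.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $h$ and $h'$ be generic histories with $\pi(h)=\pi(h')$. If $h$ is admissible, then $h'=h$.
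\end{theorem}

\begin{proof}
We go forward in time. Let $s$ be the time of a vertex of either history, and suppose that the two agree before $s$ and have not yet reached their top vertex. Just before $s$ they have the same set $\sL$ of living lines. We show that they have the same vertex at time $s$.

\emph{Step 1. There is no scattering vertex.} Suppose that move $q$ of $h'$ is a move (S) at time $s$, with incoming line $\ell$. Then $\ell$ is created by this move, and $\sL\setminus\{\ell\}\subset\sA_q(h')$. Let $c$ be the next partner of $\ell$ in $h$.

If $\ell$ and $c$ collide in $h$ after time $s$, then $c$ misses $p_q$ and meets $\ell$. Since $c\in\cl{\sL\setminus\{\ell\}}$ by Lemma~\ref{lem:partners}, this contradicts (b) for $h'$. If they collide at time $s$, then $c\in\sL$ passes through $p_q$. It is neither the incoming line at $p_q$ nor the outgoing one, which is not alive before $s$. This contradicts Lemma~\ref{lem:generic} for $h'$.

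\emph{Step 2. The incoming lines agree.} One of the histories now has a vertex $p$ at time $s$ with two incoming lines $a,b\in\sL$. These lines meet at $p$. By Lemma~\ref{lem:generic}, the other history also has a vertex at $p$ at which $a$ and $b$ are incoming. If $\sL=\{a,b\}$, this is the top vertex of both, and we are done.

Otherwise, let $\ell$ be the outgoing line at $p$ in $h$, and let $q$ be the move of $h'$ at $p$. The set $\sR=\sL\setminus\{a,b\}$ is contained in $\sA_q(h')$. Apply Lemma~\ref{lem:partners} just after time $s$. It shows that all later partners of $\ell$ in $h$ belong to $\cl\sR\subset\cl{\sA_q(h')}$. These partners miss $p$, because they meet $\ell$ later.

\emph{Step 3. The outgoing lines agree.} Suppose that $p$ is a loss vertex of $h$, say with $\ell=a$. Then $a$ meets a line of $\cl{\sA_q(h')}$ that misses $p$. By (b), $a$ is not created by move $q$ of $h'$. So this move is (L), and $a$ survives.

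Suppose that $p$ is a gain vertex of $h$. By admissibility, $\ell$ next survives a collision with a line $c$, and then collides with a line $c'$. The move of $h$ that creates $c$ comes after the one that creates $c'$, and $c'$ misses its vertex. By (b) for $h$, the lines $c$ and $c'$ are skew. By (a) for $h$, the velocity of $\ell$ differs from those of $a$ and $b$. Now (c) for $h'$ shows that move $q$ is (G) with outgoing line $\ell$.

The lines at a vertex determine the parameters of its move. Hence $h'=h$.
\end{proof}

\begin{corollary}[The data determine the admissible weights]\label{cor:weights}
Under \eqref{eq:equal-data}, we have $W(h)=\wt W(h)$ for almost every admissible history $h$.
\end{corollary}

\begin{proof}
The terms of degree $N$ in \eqref{eq:expansion} agree for the two media. By polarization, the finite signed measures $\pi_*(W\,dh)$ and $\pi_*(\wt W\,dh)$ agree on symmetrized products of nonnegative functions in $C_c(\Sigma)$. They are therefore equal.

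Let $A\subset\mathcal H_N$ be a compact set of generic admissible histories. By Lemma~\ref{lem:generic} and Theorem~\ref{thm:rigidity}, $\pi^{-1}(\pi(A))$ differs from $A$ by a null set. Evaluating the two measures on $\pi(A)$ gives $\int_A(W-\wt W)\,dh=0$. Inner regularity of $dh$ completes the proof.
\end{proof}

\section{Collision cascades from the source to the detector}\label{sec:cascades}

\subsection{Preparation of a particle}

\begin{definition}[Preparations]
Let $z=(p,\xi)\in\D\times\Xi$. A \emph{preparation} of $z$ is a finite tree of loss and gain vertices, possibly with no vertex, whose last edge ends at $p$ with state $\xi$. We require the following.
\begin{enumerate}[(i)]
\item Its edges lie in $\D$, with each leaf followed backward until it reaches $\Sigma$.
\item Colliding lines have different velocities.
\item The edge leaving each gain vertex ends as the survivor at a loss vertex of the tree.
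\end{enumerate}
The weight $w(P)$ of a preparation $P$ is the product of its vertex factors and of $\exp(-\int\mu\,dt)$ along its edges.
\end{definition}

The \emph{shape} of a tree consists of its graph, the types of its vertices, and its species labels. A preparation of a given shape is parametrized by $z$ and the parameters of its moves. Conditions (i) and (ii) are open in these parameters, since the leaves cross $\Gamma$ transversally. The weight $w$ is continuous in them.

Preparations $P$ of $(p,\xi)$ and $P_*$ of $(p,\xi_*)$ can be joined at a top vertex. Unless two vertex times coincide, which is a null event, the result is an admissible history with
\begin{equation}\label{eq:factor}
W=H(p,\xi,\xi_*)\,w(P)\,w(P_*).
\end{equation}

\begin{lemma}[Every state can be prepared]\label{lem:prepare}
Every $z\in\D\times\Xi$ has a preparation of nonzero weight.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of such $z$. It is open, and invariant under free flight forward in time within $\D$. We first show that
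\begin{equation}\label{eq:rule}
(p,\xi),(p,\xi_*)\in\mathcal R,\quad v\ne v_*,\quad B_k(p,\xi,\xi_*,\sigma)>0\quad\Longrightarrow\quad(p,\xi')\in\mathcal R .
\end{equation}
One of $\xi,\xi_*$, say $\xi$, has a velocity different from that of $\xi'$. On the line through $(p,\xi')$, take a point $p'$ shortly before $p$ and a point $p''$ shortly before $p'$. By openness, $(p'',\xi)$, $(p'',\xi_*)$, and $(p',\xi)$ belong to $\mathcal R$. Join preparations of the first two at a gain vertex with outgoing state $\xi'$. Let the outgoing line survive a loss collision with a preparation of the third at $p'$, and continue it to $p$. All factors are nonzero, which proves \eqref{eq:rule}.

Next suppose that $(p,(i,v))\in\mathcal R$ for all $|v-v_0|<\rho$, and let $0<|v'-v_0|<\sqrt2\rho$. With a unit vector $e\perp v'-v_0$, put
\[
v=\frac{v'+v_0}2+\frac{|v'-v_0|}2\,e,\qquad v_*=\frac{v'+v_0}2-\frac{|v'-v_0|}2\,e .
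\]
Both are at distance $|v'-v_0|/\sqrt2<\rho$ from $v_0$. They produce $v'$ by an elastic collision with $\sigma\perp g$. By (B2) and \eqref{eq:rule}, $(p,(i,v'))\in\mathcal R$. Iterating, we see that if $\mathcal R$ contains one state of species $i$ at $p$, it contains all of them.

For $i\in I_0$, the rays from $\Sigma$ give such points $p$ at arbitrarily early times. Since $\Omega$ is connected, any point of $\D$ can be reached from one of them by a polygonal path in $\D$ along which time increases. At each corner all velocities are available, so $\D\times\{i\}\times\R^d\subset\mathcal R$. Finally, every channel is open for large $|g|$. Hence (B2) and \eqref{eq:rule} give the remaining species.
\end{proof}

\subsection{Transmission to the detector}

Loss vertices carry information forward in time along any polygonal path.

\begin{lemma}[Transmission]\label{lem:transmit}
Let $z=(p,\xi)$ and $z^\sharp=(p^\sharp,\xi^\sharp)$ belong to $\D\times\Xi$, with $t<t^\sharp$. There is a fixed collection of edges and vertices, with a vertex at $p$, that extends every preparation $P$ of $z$ to a preparation $\widehat P$ of $z^\sharp$. Moreover, $w(\widehat P)=c\,w(P)$, where $c\ne0$ does not depend on $P$.
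\end{lemma}

\begin{proof}
Choose a polygonal path in $\D$ from $p$ to $p^\sharp$, along which time increases and whose last segment lies on the line of $z^\sharp$. After adding corners and moving them slightly, consecutive segments have different velocities and the first velocity differs from $v$. Give the last segment the species of $\xi^\sharp$, and the others any species.

For the initial point and state of each segment, fix a preparation of nonzero weight by Lemma~\ref{lem:prepare}. At that point insert a loss vertex, at which the line of the segment survives a collision with the previous line. At $p$ the previous line is that of $z$. The resulting tree is $\widehat P$, and $c$ is the product of the added factors.
\end{proof}

For any other medium on the same domain, we likewise have $\wt w(\widehat P)=\wt c\,\wt w(P)$, with $\wt c$ independent of $P$.

\section{Recovery of the domain and the collision kernel}\label{sec:recovery}

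\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<t'<T$. By Lemma~\ref{lem:H}, Corollary~\ref{cor:weights}, and Fubini's theorem, we can choose a top vertex $(p^\sharp,\xi^\sharp,\xi_*^\sharp)$ with the following properties. Its time is later than $t'$, its two velocities differ, $H\ne0$ there, and $W=\wt W$ for almost every admissible history with this top vertex. Fix a preparation $P_*^\sharp$ of $(p^\sharp,\xi_*^\sharp)$ with nonzero weight in the first medium.

\emph{Step 1. The domain.} Let $x\in\Omega$ and $0<t<t'$. Lemmas~\ref{lem:prepare} and \ref{lem:transmit} give a preparation of $(p^\sharp,\xi^\sharp)$ in the first medium that has nonzero weight and a vertex at $(t,x)$. Join it to $P_*^\sharp$. By \eqref{eq:factor}, all nearby histories with the same top vertex have $W\ne0$. Almost all of them therefore have $\wt W\ne0$, so their vertices lie in $(0,T)\times\wt\Omega$.

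Thus $x$ is in the closure of $\wt\Omega$. A $C^1$ domain is the interior of its closure, so $\Omega\subset\wt\Omega$. Exchanging the media gives $\Omega=\wt\Omega$. In particular, the two media have the same preparations.

\emph{Step 2. A common factor.} With the top vertex fixed, both sides of $W=\wt W$ are continuous in the remaining parameters. The identity therefore holds for every pair of preparations joined at this vertex. Let $z=(p,\xi)$ with $t<t'$. Applying the identity to $\widehat P$ and $P_*^\sharp$, we get
\[
c_1w(P)=c_2\wt w(P)\qquad\text{for all preparations $P$ of $z$},
\]
with $c_1\ne0$. Some $w(P)$ is nonzero, so $c_2\ne0$. Hence there is a number $\alpha(z)\ne0$ such that
\begin{equation}\label{eq:alpha}
\wt w(P)=\alpha(z)\,w(P)\qquad\text{for all preparations $P$ of $z$}.
\end{equation}
Extending the last edge from $z$ to a later point $z'$ on its line gives
\begin{equation}\label{eq:flight}
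\alpha(z')=\alpha(z)\exp\int_z^{z'}(\mu-\wt\mu)\,dt .
\end{equation}

\emph{Step 3. One more collision.} Let $P$ and $P_*$ be preparations of $(p,\xi)$ and $(p,\xi_*)$ with nonzero weights, where $v\ne v_*$. Join them at a loss vertex at which $\xi$ survives, and continue for a short time. Comparing \eqref{eq:alpha} for this preparation with \eqref{eq:flight} gives
\begin{equation}\label{eq:loss}
\wt\nu(p,\xi,\xi_*)\,\alpha(p,\xi_*)=\nu(p,\xi,\xi_*).
\end{equation}
Both $\nu$ and $\wt\nu$ are positive and symmetric in $(\xi,\xi_*)$. Therefore $\alpha(p,\xi)=\alpha(p,\xi_*)$ whenever $v\neq v_*$. It follows that $\alpha=\alpha(p)$ does not depend on the state, and that it is positive and continuous.

Now join $P$ and $P_*$ at a gain vertex with an open product $\xi'$. Let this line survive a loss collision shortly afterwards with a preparation of nonzero weight, and continue for a short time. By \eqref{eq:loss}, the loss vertex and its partner together contribute the same nonzero factor in both media. So \eqref{eq:alpha} and \eqref{eq:flight} give $\wt B_k\alpha(p)^2=\alpha(p)B_k$, that is,
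\begin{equation}\label{eq:gain}
B_k=\alpha(p)\wt B_k .
\end{equation}

\emph{Step 4. The factor is one.} Put $a=\log\alpha$. By \eqref{eq:flight}, $a$ has a continuous derivative in each direction $(1,v)$. Thus $a\in C^1$ and
\begin{equation}\label{eq:a}
\p_ta+v\cdot\nabla_xa=(\mu-\wt\mu)(p,(i,v)).
\end{equation}
We claim that $\mu(p,(i,sv))-\mu(p,(i,-sv))=o(s)$ as $s\to\infty$. This is trivial if $F^0=0$. Otherwise, the part $|g|\le1$ of each integral is bounded, and (B3) and dominated convergence apply to the rest. The same holds for $\wt\mu$.

Subtracting \eqref{eq:a} at $-sv$ from \eqref{eq:a} at $sv$ gives $2s\,v\cdot\nabla_xa=o(s)$. So $\nabla_xa=0$, and $a=a(t)$ because $\Omega$ is connected. Take $x_0\in\Gamma$, $v\in\mathcal V$, and $i\in I_0$. For small $s>0$, the state $(i,v)$ at $(t,x_0+sv)$ has a preparation with no vertex. Its two weights are $1+O(s)$, so $a(t)=0$.

Now \eqref{eq:gain} and \eqref{eq:a} give $B=\wt B$ and $\mu=\wt\mu$ for $t<t'$. Since $t'<T$ was arbitrary, the theorem follows.
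\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Fix $p$ and let $u=(F^0-\wt F^0)(p,\cdot)$. Since $\nu=\wt\nu$ and $\mu=\wt\mu$, we have $|\cdot|^\gamma*u=0$. After convolving with a Gaussian, we may assume that $u$ is a Schwartz function. Away from the origin, the Fourier transform of $|\cdot|^\gamma$ is a nonzero multiple of $|\cdot|^{-d-\gamma}$, because $\gamma>-d$ is not a nonnegative even integer. Hence $\widehat u=0$.
\end{proof}

\subsection{Stability}

We now work under the assumptions of Theorem~\ref{thm:stability}. Histories with a scattering vertex have weight zero and are discarded. All constants are uniform over $\mathfrak B$, and $\theta>0$ may change from line to line. Since $\mathfrak B$ is bounded on $\mathcal K$, we may assume that $\delta$ is small.

We use two results from real algebraic geometry.
\begin{itemize}
\item If $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_1^{-1}(0)\subset f_2^{-1}(0)$, then $|f_2|^m\le C|f_1|$ for some $m,C>0$. This is the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}.
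\item A bounded semialgebraic set of dimension $r$ can be covered by $C\eta^{-r}$ balls of radius $\eta$, for $0<\eta<1$ \cite[Chapter~5]{YC}.
\end{itemize}

The distance between two histories of the same shape is the maximum, over the vertices, of the Euclidean distances between their parameters. We minimize it over the orderings of unordered pairs and truncate it at $1$. Different shapes are at distance $1$. The distance between unordered tuples of lines is defined in the same way. Vertices on different branches are now allowed to have equal times.

\begin{lemma}[Quantitative rigidity]\label{lem:quantitative}
Let $h_0$ be obtained by joining two preparations at a top vertex with different velocities. There are $C,\theta>0$ such that
\[
\Big|\int_A(W-\wt W)\,dh\Big|\le C\delta^\theta
\]
for every ball $A$ contained in a fixed small neighborhood of $h_0$.
\end{lemma}

\begin{proof}
Let $h_0$ have $N$ leaves. A history in $\mathcal H_N$ has $N-1$ vertices. If its weight is nonzero, no line has more energy than all the leaves together. All such histories therefore lie in a compact semialgebraic set $\mathcal X$ of parameters, in which we include the limiting cases of equal times and $r_k=0$. We take $\mathcal X$ large enough to contain a neighborhood of $h_0$.

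The relative velocities at the vertices can be used as independent integration variables. By (B1) and $H=\mathcal C\phi$, the weights are thus bounded in $L^s(\mathcal X)$ for some $s>1$.

The only lines constructed in the proof of Lemma~\ref{lem:partners} are lines of $h$, which has fewer than $N$ gain vertices. So Theorem~\ref{thm:rigidity} uses only $N$ rounds of the operation defining $\cl\cdot$. Let $Z\subset\mathcal X$ consist of the limiting cases and of the histories that violate Definition~\ref{def:generic} with $N$ rounds. It is a semialgebraic null set. By the covering bound, its $\eta$-neighborhood $Z_\eta$ has measure at most $C\eta$.

Theorem~\ref{thm:rigidity} and the \L ojasiewicz inequality give
\begin{equation}\label{eq:lojasiewicz}
\big[\dist(h,h')\dist(h,Z)\dist(h',Z)\big]^m\le C\dist(\pi(h),\pi(h'))
\end{equation}
for all $h,h'\in\mathcal X$ such that $h$ has the shape of $h_0$. For small $\eta$, define a symmetric function with compact support in $\Sigma^N$ by
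\[
\chi=\Big(1-\eta^{-3m}\dist\big(\cdot\,,\pi(A\setminus Z_\eta)\big)\Big)_+ ,
\]
with $\chi=0$ if $A\subset Z_\eta$. Then $\chi\circ\pi=1$ on $A\setminus Z_\eta$. If $h'\in\mathcal X\setminus Z_\eta$ and $\chi(\pi(h'))>0$, then \eqref{eq:lojasiewicz} gives $\dist(h',A)\le C\eta$. Thus $\chi\circ\pi=1_A$ on $\mathcal X$ outside a set of measure $C\eta$. By H\"older's inequality,
\begin{equation}\label{eq:indicator}
\Big|\int_{\mathcal H_N}(W-\wt W)(\chi\circ\pi-1_A)\,dh\Big|\le C\eta^{1-1/s}.
\end{equation}

Next let $G_1,\dots,G_N\in C_c(\Sigma)$ take values in $[0,1]$. The mixed difference
\[
\sum_{J\subset\{1,\dots,N\}}(-1)^{N-|J|}\,\M\Big(\tau\sum_{j\in J}G_j\Big)
\]
annihilates the terms of \eqref{eq:expansion} of degree less than $N$. It equals $N!\,\tau^N$ times the integral of $W$ against the symmetrized product of the $G_j$, up to $O(\tau^{N+1})$. Taking $\tau=\delta^{1/(N+1)}$, we find that the integral of $W-\wt W$ against this product is at most $C\delta^{1/(N+1)}$ in absolute value.

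The function $\chi$ has Lipschitz constant $\eta^{-3m}$. A partition of unity of mesh $\zeta$ in the space of lines approximates it uniformly, within $C\zeta\eta^{-3m}$, by a combination of $C\zeta^{-2dN}$ such products with coefficients in $[0,1]$. With \eqref{eq:indicator}, this gives
\[
\Big|\int_A(W-\wt W)\,dh\Big|\le C\big(\eta^{1-1/s}+\zeta\eta^{-3m}+\zeta^{-2dN}\delta^{1/(N+1)}\big).
\]
Take $\zeta=\eta^{3m+1}$, and let $\eta$ be a small power of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Consider a quantity $X$ that depends on the kernel and on finitely many geometric parameters. Call it \emph{stable} if every parameter value has a neighborhood on which $|X-\wt X|\le C\delta^\theta$.

The kernel $\underline B$ is continuous and satisfies (B1) and (B2). Its weights satisfy $|\underline w|\le|w|$ for all $B\in\mathfrak B$. We choose all auxiliary preparations by applying Lemma~\ref{lem:prepare} to $\underline B$. Then all quantities below are locally bounded and all denominators are locally bounded away from zero, uniformly over $\mathfrak B$. Products and quotients therefore preserve stability.

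\emph{Step 1. If $P$ and $P'$ prepare the same point $z$ and $\underline w(P')\ne0$, then $w(P)/w(P')$ is stable.} Choose a top vertex later than $z$ in the open set given by Lemma~\ref{lem:H}(i) for $\underline B$. Near this vertex, $c\le H\le C$ uniformly over $\mathfrak B$. Use Lemma~\ref{lem:transmit} and a preparation of the second top state to complete $P$ and $P'$ to histories $h$ and $h'$. Small changes of $(z,P,P')$ require only small changes of these histories.

Write $W=H\omega$. By \eqref{eq:factor}, the function $\omega$ is H\"older continuous near $h$ and $h'$, and
\[
\omega(h)/\omega(h')=w(P)/w(P').
\]
A small ball of histories is a product of balls, one for each vertex. Let $H_\rho$ be the mean of $H$ over the ball of radius $\rho$ about the top vertex. Averaging $W-\wt W$ over the ball of radius $\rho$ about $h$ and using Lemma~\ref{lem:quantitative}, we obtain
\[
\big|H_\rho\,\omega(h)-\wt H_\rho\,\wt\omega(h)\big|\le C\big(\rho^\vartheta+\rho^{-D}\delta^\theta\big),
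\]
where $D$ is the number of parameters. The same estimate holds for $h'$. Let $\rho$ be one small power of $\delta$ in both estimates, and take quotients. The means $H_\rho$ and $\wt H_\rho$ cancel, which proves Step 1.

\emph{Step 2. The weight of every preparation is stable.} Let $P$ and $P_*$ prepare $(p,\xi)$ and $(p,\xi_*)$, with $v\ne v_*$ and $\underline w(P)\neq0$. Continue $P$ for a short time, once with and once without a loss collision with $P_*$. Step 1 shows that
\begin{equation}\label{eq:stable-loss}
\nu(p,\xi,\xi_*)\,w(P_*)\quad\text{is stable}.
\end{equation}
Suppose also that $\underline w(P_*)\ne0$. Exchanging the two preparations and dividing shows that $w(P_*)/w(P)$ is stable.

Given $z$, choose a polygonal path in $\D$ that starts along a ray from $\Sigma$, ends along the line of $z$, and changes velocity at each corner. Prepare each segment after the first at its initial point. The first segment has weight $1$, free flight does not change weights, and the ratio at each corner is stable. So one preparation of $z$ has a stable weight, and by Step 1 all of them do.

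\emph{Step 3. The kernel is stable.} By \eqref{eq:stable-loss} and Step 2, $\nu$ is stable. Given a configuration in $\mathcal K$, form a preparation that ends with a gain vertex at this configuration, followed by a loss vertex and a short flight. Its weight is $-B_k$ times a value of $\nu$ and the weights of three auxiliary preparations. Hence $B_k$ is stable. Covering $\mathcal K$ by finitely many neighborhoods proves the theorem.
\end{proof}

\subsection{Physical interpretation and scope}

The proof turns the gas into its own measuring apparatus. Gain collisions make particles with new velocities. Loss collisions select one of the scattered directions, and pass the signal around corners. The time $T$ can be short because repeated collisions produce arbitrarily fast particles.

\para{All orders are needed} In an empty domain, the term of order $N$ involves only particles of energy at most $N\sup_\Sigma\E$. No finite number of linearizations can therefore determine the whole kernel. The order required for a given configuration grows with its energy, and may be very large far from the source. Accordingly, the exponent in Theorem~\ref{thm:stability} depends on $\mathcal K$, and we give no explicit value for it.

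\para{Positivity} Some assumption like (B2) is necessary. If $F^0=0$ and the kernel vanishes in the region swept by the injected rays, no collision occurs, and the data do not depend on the kernel elsewhere. The theorem of \cite{LinLiu} allows vanishing and merely measurable elastic kernels, so it is not formally a special case of Theorem~\ref{thm:main}.

\para{Other settings} Our results concern the time-dependent equation with angular cutoff, inflow boundary conditions, and no external force. They do not cover reflecting walls or the stationary problem of \cite{LUY}. Stability is proved only for an initially empty, known domain. As in the earlier works, the data come from an infinite family of injections.

\end{document}
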